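\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rs}{\rightsquigarrow}
\newcommand{\capp}{\mathrm{cap}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}
\sloppy

\title{\bf\Large Analytic monads with one defining equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a single linear-regular equation, in one binary operation and one constant, whose theory contains every recursively presented linear-regular theory, the identity operation being represented by an idempotent. Thus Higman's embedding theorem holds for symmetric operads, and one defining relation is enough. The same is true for non-symmetric operads. In particular, there is a one-relator operad with an undecidable word problem. We also show that it is undecidable whether the monad presented by one linear-regular equation is polynomial, and whether one left- and right-linear rewrite rule terminates. The last result answers a question of Dauchet from 1991.
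\end{abstract}

\tableofcontents

\section{Introduction}

An equation is {\em linear-regular} if its two sides contain the same variables, each exactly once. It is {\em strongly regular} if, in addition, the variables come in the same order. Szawiel and Zawadowski \cite{SZ} proved that the theories with linear-regular axioms correspond to the analytic monads on $Set$, or equivalently to the symmetric operads. They also proved that the polynomial monads correspond to the {\em rigid} theories, those in which no linear term has a non-trivial provable symmetry. The strongly regular theories, introduced in \cite{CJ}, are the theories of non-symmetric operads.

This correspondence leads one to ask how much can be learnt about an analytic monad from its axioms. For arbitrary finite sets of axioms there are negative results; for example, rigidity is undecidable \cite{BSZ}. For one axiom there was reason to hope for more. One-relator groups have a decidable word problem \cite{Mag}. A linear-regular axiom in unary symbols is the same thing as a one-relation monoid, and the word problem for these is a classical question with many positive partial answers \cite{NB}. We show that, once a binary operation and a constant are allowed, one axiom can express as much as any recursively enumerable set of axioms. The results are as follows.

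\begin{enumerate}
\item There is one linear-regular equation into whose theory every recursively presented linear-regular theory embeds. The same holds with `strongly regular' in place of `linear-regular' (Theorem \ref{main}).
\item There is one strongly regular equation with an undecidable word problem (Corollary \ref{word}).
\item It is undecidable whether one linear-regular equation presents a rigid theory, that is, a polynomial monad (Theorem \ref{rigid}).
\item It is undecidable whether one strongly regular rewrite rule terminates (Theorem \ref{term}).
\end{enumerate}

An embedding here may send the identity operation to an idempotent. This cannot be avoided in general (see Section \ref{comments}). It is not needed when no axiom of the embedded theory has a variable as one of its sides.

The first result is modelled on the embedding theorems of Higman for groups \cite{Hi} and of Murskii for semigroups \cite{Mu}. The step from recursive to finite presentations adapts the method of hidden operations of Kleene \cite{Kl}, used for equations in \cite{BH}. The main new step is the one from finitely many axioms to one. Without linearity, axioms can often be merged with the help of operations that copy and cancel variables (cf. \cite{Ta}), but no such operations are available here. The best earlier bounds known to us under linearity are three axioms for the word problem \cite{Mat} and three rules for termination \cite{MS}, both in unary symbols. Dauchet \cite{Da} proved that termination is undecidable for one left-linear rule whose right-hand side copies variables. His question whether it is decidable for one rule that is linear on both sides is Problem 21 of \cite{DJK}; see \cite{De} for its history. We know of no earlier answer. Our methods say nothing about the case of unary symbols alone.

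The difficulty is that one equation always makes the same replacement. It has to carry out all the given equations at once, and it can neither copy the data for the different alternatives nor throw away what it does not need. We place the given equations along a path, at the positions $2,4,\ldots,2^k$. A term is then surrounded by a context in which, depending on where the matching starts, it is handed to any chosen one of these equations. The others act on terms without variables and leave them unchanged. The same axiom makes one large context idempotent, and this is the only source of new symbols.

The paper is organized as follows. Section 2 introduces embeddings of theories. In Section 3 we reduce finitely many axioms to one. In Section 4 we reduce recursive presentations to finite ones and deduce the embedding theorem. Sections 5 and 6 deal with rigidity and termination. Section 7 contains comments and examples.

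\subsection*{Notation}

The set of natural numbers is $\omega$. Vectors in $\omega^r$ are ordered componentwise, and `for all large $\nu$' means for all $\nu$ above some $\nu_0$. We write $E\vdash s=t$ for provability in equational logic, and $t\sigma$ for the result of a substitution. A term is {\em linear} if no variable is repeated in it, and {\em ground} if it has no variables. A {\em context} $C$ is a linear term with exactly one variable, and $C(t)$ is the result of substituting $t$ for that variable. When the signature has a constant $d$, we write $t^\circ$ for $t$ with all variables replaced by $d$.

\section{Presentations and embeddings}

\subsection*{Equational theories}

A {\em theory} is a countable signature together with a set of axioms. We call it linear-regular, or strongly regular, if its axioms are. It is {\em finitely presented} if the signature and the set of axioms are finite. It is {\em recursively presented} if its symbols are numbered, with computable arities, and its axioms are recursively enumerable.

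Let $T$ be linear-regular. The linear terms in exactly the variables $x_1,\ldots,x_n$, modulo provable equality, are the $n$-ary operations of the operad $\cO_T$ of $T$. The theory is {\em rigid} if, for every such term $t$, it proves $t(x_1,\ldots,x_n)=t(x_{\tau(1)},\ldots,x_{\tau(n)})$ only for the identity permutation $\tau$. By \cite{SZ}, this holds iff the monad of $T$ is polynomial.

\subsection*{Embeddings}

Let $T$ and $T'$ be linear-regular theories. A {\em semi-interpretation} $I:T\to T'$ consists of a context $e$ of $T'$ and, for each $n$-ary symbol $f$ of $T$, a linear term $I(f)$ of $T'$ in exactly the variables $x_1,\ldots,x_n$. We require that $T'$ proves
\[ e(e(x))=e(x),\qquad e(I(f))=I(f)=I(f)(e(x_1),\ldots,e(x_n)), \]
and that it proves $\bar I(s)=\bar I(t)$ for every axiom $s=t$ of $T$, where
\[ \bar I(x)=e(x),\qquad \bar I(f(t_1,\ldots,t_n))=I(f)(\bar I(t_1),\ldots,\bar I(t_n)). \]
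Then $\bar I$ commutes with substitution up to provable equality, and so it preserves all provable equations. Semi-interpretations compose in the obvious way. If $e(x)=x$, we have a linear-regular interpretation in the sense of \cite{SZ}.

We call $I$ an {\em embedding} if $\bar I$ also reflects provability. In that case $\cO_T$ is a suboperad of the operad $e\,\cO_{T'}e$, which consists of the operations absorbing $e$ at the output and at every input, and has $e$ as its unit.

We call $I$ {\em expansive} if every countably infinite model $M$ of $T$ carries a $T'$-model structure in which $e$ is the identity and each $I(f)$ is the operation $f$ of $M$. A composite of expansive semi-interpretations is expansive.

\begin{lemma}\label{expansive}
An expansive semi-interpretation $I:T\to T'$ is an embedding. If no axiom of $T$ has a variable as one of its sides, then the terms $I(f)$ also define an expansive interpretation.
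\end{lemma}

{\em Proof.} The two sides of an equation provable in $T$ have the same variables. Hence the free model $M$ of $T$ on countably many generators is countably infinite. If $T'\vdash\bar I(s)=\bar I(t)$, then $s=t$ holds in $M$, and so it is provable in $T$. For the second claim, the absorption laws show that the ordinary translation of a term $t$ that is not a variable is provably equal to $\bar I(t)$. $\boxempty$

\subsection*{One binary operation and one constant}

The next lemma is the usual currying. Let $T$ have symbols $f_1,f_2,\ldots$ of arities $n_1,n_2,\ldots$. In the signature $\{\cdot,d\}$ put $c_0=d$ and $c_{k+1}=d\cdot c_k$, and translate $f_k$ as
\[ (\cdots((c_k\cdot d)\cdot x_1)\cdots)\cdot x_{n_k}. \]
Let $T^\flat$ be the theory whose axioms are the translations of the axioms of $T$. The translation preserves linear-regular and strongly regular equations.

\begin{lemma}\label{curry}
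The interpretation $T\to T^\flat$ is expansive.
\end{lemma}

{\em Proof.} Let $M$ be a countably infinite model of $T$. Choose pairwise distinct elements of $M$, one named $d$ and one named $(k;a_1,\ldots,a_r)$ for each $k$, each $0\le r\le n_k$, and all $a_i\in M$. Put $d\cdot d=(1)$ and $d\cdot(k)=(k+1)$, whenever the right-hand side exists, and
\[ (k;a_1,\ldots,a_r)\cdot b=\begin{cases}(k;a_1,\ldots,a_r,b)&\mbox{if } r<n_k,\\ f_k(a_2,\ldots,a_r,b)&\mbox{if } r=n_k.\end{cases} \]
For $n_k=0$ the last value is the constant $f_k$. Define all other products arbitrarily. The translation of $f_k$ then defines $f_k$. $\boxempty$

\section{Many equations vs one equation}

\subsection*{Selective algebras}

In this section $\Sigma$ is a finite signature with exactly one constant $d$. It contains a ternary symbol $h$ and a unary symbol $o$, and we put $1=o(d)$. A $\Sigma$-algebra is {\em selective} if $1\ne d$ and
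\[ h(m,x,y)=\begin{cases}x&\mbox{if } m=1,\\ y&\mbox{otherwise.}\end{cases} \]
We write $[m,x]y$ for $h(m,x,y)$, and $[x]y$ for $[d,x]y$. A term
\[ [m_1,y_1][m_2,y_2]\cdots[m_n,y_n]z \]
is a {\em row} with {\em tail} $z$. Its $i$-th {\em cell} has the {\em marker} $m_i$ and the {\em content} $y_i$. A {\em wrapper} is a composite of contexts of the forms $[g]x$ and $[1,x]g$, with $g$ ground. In a selective algebra every wrapper defines the identity function.

The {\em size} $|t|$ of a term is the vector that counts the occurrences in $t$ of each symbol other than $d$. For a linear-regular equation $p=q$ we have $|p\sigma|-|q\sigma|=|p|-|q|$. Such an equation is {\em balanced} if $|p|=|q|$. It is {\em neutral} if some ground substitution turns $p$ and $q$ into the same term.

Let $\cE$ be a set of linear-regular equations. We write $t\rs_\cE t'$ if there is a finite sequence of terms from $t$ to $t'$ in which any two consecutive terms are the two sides, in either order, of a substitution instance of an equation of $\cE$. Thus the equations are applied only at the root.

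An equation is {\em subordinate} to $\cE$ if the following two conditions hold.
\begin{itemize}
\item[(S1)] It is true in every selective algebra that satisfies $\cE$.
\item[(S2)] It has the form $H(t_1,\ldots,t_r)=H'(t'_1,\ldots,t'_r)$, where $H=H'$ is a strongly regular equation whose sides are built by $h$ alone from variables and ground terms. The equations $t_i=t'_i$ have disjoint sets of variables, and each is either an equation of $\cE$ with renamed variables or a linear-regular equation in one variable.
\end{itemize}
Subordination is transitive. An equation subordinate to $\cE$ is linear-regular, and it is strongly regular if the equations of $\cE$ are.

\subsection*{Neutral equations}

\begin{lemma}\label{neutral}
From a finite set $\cN$ of neutral equations one can construct an equation $E$ subordinate to $\cN$, a wrapper $B$, and a context $P$ containing every symbol, such that
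\begin{enumerate}
\item $E\vdash P(P(x))=P(x)$;
\item $E\vdash B(t)=B(t')$ whenever $t\rs_\cN t'$.
\end{enumerate}
\end{lemma}

{\em Proof.} Let $p_j=q_j$, for $1\le j\le k$, be the equations of $\cN$, renamed so that no two share a variable. We may assume that $k\ge1$. Let $b_j$ be a ground term into which one substitution turns both $p_j$ and $q_j$.

For terms $t_0,\ldots,t_k$, let $W(t_0,\ldots,t_k)$ be the row of $2^k$ cells whose first marker is $d$ and whose cell number $2^j$ has the content $t_j$, for $0\le j\le k$. All the other markers and contents, and the tail, are fixed distinct new variables. Let $P(x)$ be obtained from $W(x,b_1,\ldots,b_k)$ by substituting for the tail a ground term that contains every symbol, and $d$ for the other new variables. Let $E$ be the equation
\[ W(x,p_1,\ldots,p_k)=W(P(x),q_1,\ldots,q_k), \]
where $x$ occurs in no $p_j$. It satisfies (S2). It satisfies (S1) because a selective algebra ignores the content of the first cell.

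The equation $P(x)=P(P(x))$ is a substitution instance of $E$. This proves 1. In particular the ground term $b_0=P(d)$ satisfies $E\vdash P(b_0)=b_0$.

Let $B(x)$ be the row with tail $d$ whose cells are indexed by the integers from $1-2^k$ to $2^k-2$, as follows:
\begin{itemize}
\item the cell with index $0$ is $[1,x]$;
\item the cell with index $2^i-2^j$ is $[b_i]$, for $0\le i\le k$, $1\le j\le k$, $i\ne j$;
\item every other cell is $[d]$.
\end{itemize}
This is well defined, since for $i\ne j$ the number $2^i-2^j$ is non-zero and determines $i$ and $j$. Clearly $B$ is a wrapper.

Fix $j\ge1$ and consider the subterm of $B(p_j)$ that begins at the index $1-2^j$. It has at least $2^k$ cells, and its cell number $2^i$ is the one with index $2^i-2^j$. That cell is $[b_i]$ for $i\ne j$, and it is $[1,p_j]$ for $i=j$. So this subterm is an instance of the left-hand side of $E$. Applying $E$ replaces $p_j$ by $q_j$, replaces $b_0$ by $P(b_0)$ in the first of these cells, and changes nothing else. Since $E\vdash P(b_0)=b_0$, we get $E\vdash B(p_j)=B(q_j)$. This implies 2. $\boxempty$

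\vskip 2mm
{\em Example.} For $k=2$ we have $B(x)=[b_0][b_1][b_0][1,x][d][b_2]\,d$. Matching from the first cell hands $x$ to the second equation. Matching from the third cell hands it to the first equation.

\subsection*{Balanced equations}

\begin{lemma}\label{balanced}
From a finite set $\cB$ of balanced equations one can construct a finite set $\cN$ of neutral equations subordinate to $\cB$, and a wrapper $V$, such that $V(t)\rs_\cN V(t')$ whenever $t\rs_\cB t'$.
\end{lemma}

{\em Proof.} Choose terms $g_1,\ldots,g_n$, each of the form $f(d,\ldots,d)$ with $f\ne d$, such that $|p|\le|g_1|+\cdots+|g_n|$ for every equation $p=q$ of $\cB$. Let $G$ be the sequence of cells $[g_1]\cdots[g_n][d]$, and put $V(x)=G[1,x]d$.

Fix $p=q$ in $\cB$. Select some of the $g_i$, of total size $|p|=|q|$. Let $G'$ be obtained from $[g_1]\cdots[g_n]$ by replacing the selected terms by $d$.

We can build $p^\circ$ in the last cell of $G$, from the root downwards. At each step we take a selected $g_i$ with the required head symbol and exchange it with a leaf $d$ of the content of the last cell. In front of an arbitrary tail, such an exchange is an instance of an equation
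\begin{equation}\label{n1} X(x,d)\,z=X(d,x)\,z. \end{equation}
Here $X$ is a sequence of $n+1$ cells with markers $d$, whose contents are ground apart from the two displayed places. We put into $\cN$ the equations (\ref{n1}) used to build $p^\circ$, and those used to build $q^\circ$. Then
\[ G'[p^\circ]z\ \rs_\cN\ G\,z\ \rs_\cN\ G'[q^\circ]z. \]
We also put into $\cN$ the following two equations, where $m,y,z$ are new variables:
\begin{align}
G'[q^\circ][m,p]\,z&=G'[m,q][p^\circ]\,z,\label{n2}\\
G'[m,y][p^\circ]\,z&=G'[p^\circ][m,y]\,z.\label{n3}
\end{align}

Equations (\ref{n1}) and (\ref{n2}) are neutral, as we see by substituting $d$ for all variables. For (\ref{n3}), substitute $p^\circ$ for $y$, and $d$ for $m$ and $z$. All three satisfy (S2). They satisfy (S1) because a selective algebra ignores every cell with marker $d$. Finally,
\[ V(p)\rs_\cN G'[q^\circ][1,p]d\rs_\cN G'[1,q][p^\circ]d\rs_\cN G'[p^\circ][1,q]d\rs_\cN V(q), \]
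and the same chain works for every instance of $p=q$. $\boxempty$

\subsection*{Arbitrary equations at the root}

\begin{proposition}\label{root}
From a finite set $\cE$ of linear-regular equations one can construct an equation $E$ subordinate to $\cE$, a context $P$ containing every symbol, and wrappers $w_\mu$ with $|w_\mu|=|w_0|+\mu$ for all vectors $\mu\ge0$, with the following properties. For large $\nu$, let $\langle t\rangle_\nu$ be the term $w_\mu(t)$, with $\mu$ chosen so that its size is $\nu$. Then
\begin{enumerate}
\item $E\vdash P(P(x))=P(x)$;
\item if $t\rs_\cE t'$, then $E\vdash\langle t\rangle_\nu=\langle t'\rangle_\nu$ for all large $\nu$.
\end{enumerate}
\end{proposition}

{\em Proof.} Let $f_1,\ldots,f_r$ be the symbols other than $d$. Write $f^a(x)$ for the $a$-fold iterate of the context $f(x,d,\ldots,d)$. For $\mu\in\omega^r$ put
\[ K_\mu(\vec s\,;x)=[f_1^{\mu_1}(s_1)]\cdots[f_r^{\mu_r}(s_r)]\,x, \]
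and let $K_\mu(x)$ be the wrapper obtained by setting all $s_i=d$. Let $\cB$ consist of the equations
\[ K_{|q|}(\vec s\,;p)=K_{|p|}(\vec s\,;q),\qquad\mbox{for } p=q \mbox{ in }\cE, \]
where the $s_i$ are new variables. They are balanced and subordinate to $\cE$. Substituting $f_i^{\mu_i}(d)$ for $s_i$ gives
\begin{equation}\label{count} K_{\mu+|q|}(p\sigma)\rs_\cB K_{\mu+|p|}(q\sigma)\qquad\mbox{for all }\mu\ge0\mbox{ and all }\sigma. \end{equation}

Apply Lemma \ref{balanced} to $\cB$, apply Lemma \ref{neutral} to the resulting $\cN$, and put $w_\mu(x)=B(V(K_\mu(x)))$. By (\ref{count}),
\[ E\vdash w_{\mu+|q|}(p\sigma)=w_{\mu+|p|}(q\sigma). \]
The two sides have the same size, and this size takes every large value as $\mu$ varies. So 2 holds for one step, and hence for finitely many. $\boxempty$

\subsection*{Finitely presented theories}

So far the equations act only at the root, and only on a limited stock of symbols. We remove both restrictions by adding equations that take wrappers apart.

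\begin{theorem}\label{finite}
Every finitely presented linear-regular theory $T$ has an expansive semi-interpretation in a theory with a finite signature and one linear-regular axiom. If $T$ is strongly regular, the axiom can be chosen strongly regular.
\end{theorem}

{\em Proof.} Add new symbols $d,h,o$. Turn each constant $c$ of $T$ into a unary symbol, and write $c(d)$ for it in the axioms. This gives a signature $\Sigma$ as above and a finite set $A$ of equations. Every countably infinite model of $T$ becomes a selective model of $A$: choose two different elements $d$ and $1$, and let $o$ and the unary symbols $c$ be the appropriate constant functions.

Let $C(y)$ range over the variable $y$ itself and the terms $f(x_1,\ldots,y,\ldots,x_n)$, with $f\in\Sigma$ and $y$ in any one place. Let $\cE$ consist of $A$ and the following equations, for all such $C$ and all $f'\in\Sigma$, of arity $l\ge0$:
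\begin{align*}
C\big([f'(s_1,\ldots,s_l)]\,y\big)&=C\big([s_1]\cdots[s_l]\,y\big),\\
C\big(h(1,y,f'(s_1,\ldots,s_l))\big)&=C\big(h(1,\cdots h(1,h(1,y,s_1),s_2)\cdots,s_l)\big).
\end{align*}
For $f'=d$ both right-hand sides are $C(y)$. The added equations are strongly regular and hold in every selective algebra.

Induction on a ground term $g$ shows that $C([g]t)\rs_\cE C(t)$ and $C([1,t]g)\rs_\cE C(t)$ for all terms $t$. Removing the layers of a wrapper from the outside, we get
\begin{equation}\label{erase} C(w(t))\rs_\cE C(t)\qquad\mbox{for every wrapper } w. \end{equation}
This remains true when terms are substituted for the other variables of $C$.

Take $E$, $P$ and $w_\mu$ from Proposition \ref{root}. Put $\pi=|P|$ and $b=P(d)$. Every component of $\pi$ is positive. By (\ref{erase}), for all large $\nu$ the equation $E$ proves
\[ \langle x\rangle_\nu=\langle[b]x\rangle_\nu=\langle[P(b)]x\rangle_{\nu+\pi}=\langle x\rangle_{\nu+\pi}. \]
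In the middle equality the two sides have the same outer wrapper, and we use $E\vdash b=P(b)$. Hence there is $\mu_0$ such that
\begin{equation}\label{period} E\vdash w_\mu(x)=w_{\mu+\pi}(x)\qquad\mbox{for all }\mu\ge\mu_0. \end{equation}

For a term $t$, let $\{t\}$ denote any term $w_\mu(t)$ with $\mu\ge\mu_0$ whose size is an integer multiple of $\pi$. Such terms exist because $\pi$ is positive, and by (\ref{period}) any two of them are provably equal. Proposition \ref{root}, with $\nu$ a large multiple of $\pi$, gives
\begin{equation}\label{brace} E\vdash\{t\}=\{t'\}\qquad\mbox{whenever } t\rs_\cE t'. \end{equation}

Define $e(x)=\{x\}$ and $I(f)=\{f(x_1,\ldots,x_n)\}$, for $f\in\Sigma$. If we substitute terms $\{t_i\}$ into $e$ or $I(f)$, the size remains a multiple of $\pi$. Therefore, by (\ref{erase}) and (\ref{brace}), $E$ proves
\begin{gather*}
e(\{t\})=\{\{t\}\}=\{t\},\\
I(f)(\{t_1\},\ldots,\{t_n\})=\{f(\{t_1\},\ldots,\{t_n\})\}=\{f(t_1,\ldots,t_n)\}.
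\end{gather*}
These equations give the idempotence of $e$ and the absorption laws. By induction they also give $E\vdash\bar I(t)=\{t\}$ for every $\Sigma$-term $t$. For $p=q$ in $A$ we have $p\rs_\cE q$, so $E\vdash\bar I(p)=\bar I(q)$ by (\ref{brace}). Composing with the translation of the first paragraph, we obtain a semi-interpretation of $T$ in the theory with the single axiom $E$.

Every selective model of $A$ satisfies $\cE$, and hence $E$ by (S1). In such a model the wrappers are identities, so $e$ is the identity and $I(f)$ is $f$. Thus the semi-interpretation is expansive. The last claim follows from (S2). $\boxempty$

\section{Recursive vs finite presentations}

\subsection*{Hidden operations}

\begin{proposition}\label{hidden}
Let $T$ be a recursively presented linear-regular theory with a finite signature. There is a finitely presented linear-regular theory $T^+$, in a larger signature, such that the inclusion of signatures is an expansive interpretation $T\to T^+$. If $T$ is strongly regular, then $T^+$ can be chosen strongly regular.
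\end{proposition}

{\em Proof.} Enumerate the axioms recursively as $t_{k,0}=t_{k,1}$, for $k\in\omega$, adding $x_1=x_1$ if there are none. Name the variables of the $k$-th axiom $x_1,\ldots,x_{n_k}$, in the order of their occurrence in $t_{k,0}$.

We add {\em constructors}: a constant $\varepsilon$, a binary symbol written $x:y$, and finitely many unary {\em letters}. The letters are ${\sf a}_0$, ${\sf a}_1$, ${\sf s}$, ${\sf push}$, ${\sf back}$, ${\sf swap}$, one letter $\hat f$ for each symbol $f$ of $T$, and the working letters of the machine below. A word in the letters acts as the composite of these unary symbols. Write $\vec x$ for the list $x_1:(x_2:\cdots(x_n:\varepsilon))$.

We add a ternary symbol $R$ with the axioms
\begin{align*}
R({\sf push}\,p,\ w,\ x:i)&=R(p,\ w:x,\ i),\\
R(\hat f\,p,\ (\cdots(w:x_1)\cdots):x_n,\ i)&=R(p,\ w:f(x_1,\ldots,x_n),\ i),\\
R(\varepsilon,\ \varepsilon:x,\ \varepsilon)&=x,\\
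R({\sf back}\,p,\ w:x,\ i)&=R(p,\ w,\ x:i),\\
R({\sf swap}\,p,\ w,\ x:(y:i))&=R(p,\ w,\ y:(x:i)).
\end{align*}
Let $t$ be a linear term in exactly the variables $x_1,\ldots,x_n$. We can compute a word ${\rm pr}(t)$ such that these axioms, used from left to right, turn $R({\rm pr}(t)\varepsilon,\varepsilon,\vec x)$ into $t$. The word first puts the list into the order in which the variables occur in $t$, using ${\sf push}$, ${\sf back}$ and ${\sf swap}$. It continues with the postfix notation for $t$, with ${\sf push}$ for each variable and $\hat f$ for each $f$. This computation gets stuck if the third argument is not a list of length $n$. If $T$ is strongly regular, no reordering is needed and we omit the last two axioms.

The word ${\rm pr}(t_{k,c})$ is a computable function of $k\in\omega$ and $c\in\{0,1\}$. Take a deterministic machine with two stacks that computes it. We regard its states as ternary symbols, and add its instructions as axioms
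\[ q(L_1,L_2,i)=q'(L'_1,L'_2,i). \]
Here each $L_j$ is $\varepsilon$ or a letter applied to a variable $y_j$, the term $L'_j$ is a word applied to $\varepsilon$ or to $y_j$, respectively, and the variable $i$ is only carried along. Started in $q_0(\varepsilon,{\sf a}_c\,y,i)$, the machine first checks that $y$ has the form ${\sf s}^k\varepsilon$, and gets stuck if it does not. Otherwise it stops in $q_1(\varepsilon,{\rm pr}(t_{k,c})\varepsilon,i)$, where the state $q_1$ has no instructions. The last two axioms of $T^+$ are
\begin{align}
q_1(\varepsilon,p,i)&=R(p,\varepsilon,i),\nonumber\\
q_0(\varepsilon,{\sf a}_0\,y,i)&=q_0(\varepsilon,{\sf a}_1\,y,i).\label{switch}
\end{align}
All the axioms are linear-regular, and all except the one for ${\sf swap}$ are strongly regular. They prove
\[ t_{k,0}=q_0(\varepsilon,{\sf a}_0{\sf s}^k\varepsilon,\vec x)=q_0(\varepsilon,{\sf a}_1{\sf s}^k\varepsilon,\vec x)=t_{k,1}. \]

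Let $M$ be a countably infinite model of $T$. Interpret the constructors on $M$ through a bijection with the set of ground constructor terms. Read from left to right, the axioms other than (\ref{switch}) then define a deterministic computation on triples of elements of $M$ labelled by $R$ or by a state. The third axiom for $R$ ends the computation with an output. Let the value of $R$, or of a state, on a triple be this output, and let it be $\varepsilon$ if the computation gets stuck or is infinite. All the axioms other than (\ref{switch}) then hold.

Both sides of (\ref{switch}) are $\varepsilon$ unless $y={\sf s}^k\varepsilon$ and $i$ is a list of length $n_k$. In that case they are the values of $t_{k,0}$ and $t_{k,1}$ on this list, and these are equal in $M$. $\boxempty$

\subsection*{The embedding theorem}

\begin{theorem}\label{main}
There is a linear-regular equation $E_\infty$, in one binary operation and one constant, such that every recursively presented linear-regular theory $T$ embeds in the theory with the single axiom $E_\infty$. If no axiom of $T$ has a variable as one of its sides, the embedding can be chosen to be an interpretation. The same statements hold with `strongly regular' in place of `linear-regular'.
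\end{theorem}

{\em Proof.} Fix a signature with infinitely many symbols of each arity, and enumerate all recursively enumerable sets of linear-regular equations in it. Let $U$ be the union of these theories, taken in disjoint copies of the signature. It is recursively presented.

After renaming, the axioms of $T$ form one of these sets, so we have an interpretation $T\to U$. It is expansive. Indeed, on a countably infinite model of $T$ choose any commutative monoid structure, and interpret every symbol outside $T$ as the sum of its arguments. Sums satisfy all linear-regular equations.

Now consider the chain
\[ T\longrightarrow U\longrightarrow U^\flat\longrightarrow (U^\flat)^+\longrightarrow U_1\longrightarrow U_1^\flat, \]
where $U_1$ is the theory with one axiom that Theorem \ref{finite} gives for $(U^\flat)^+$. All the arrows are expansive, by Lemma \ref{curry}, Proposition \ref{hidden} and Theorem \ref{finite}. The theory $U_1^\flat$ has the signature $\{\cdot,d\}$ and one axiom, and it does not depend on $T$. Lemma \ref{expansive} finishes the proof. In the strongly regular case we enumerate only sets of strongly regular equations, and every step preserves strong regularity. $\boxempty$

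\begin{corollary}\label{higman}
For a linear-regular theory $T$ with a finite signature the following are equivalent:
\begin{enumerate}
\item the set of equations provable in $T$ is recursively enumerable;
\item $T$ has a linear-regular interpretation that reflects provability in a finitely presented linear-regular theory;
\item $T$ embeds in a theory with one linear-regular axiom.
\end{enumerate}
\end{corollary}

{\em Proof.} Under 1, the linear-regular consequences of $T$ form a recursive presentation. So 2 follows from Proposition \ref{hidden} and Lemma \ref{expansive}, and 3 from Theorem \ref{main}. Under 2 or 3, we enumerate the equations whose translations are provable. $\boxempty$

\begin{corollary}\label{word}
There is a strongly regular equation $E$, in one binary operation and one constant, such that it is undecidable whether $E\vdash s=t$, even for ground terms $s$ and $t$. In particular, there is a one-relator non-symmetric operad with an undecidable word problem.
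\end{corollary}

{\em Proof.} Take a finitely presented monoid with an undecidable word problem \cite{Po}. Regard it as a strongly regular theory with unary symbols, and add a constant $c$. For words $u$ and $v$, the equation $u(c)=v(c)$ is provable iff $u=v$ in the monoid. The embedding of Theorem \ref{main} is computable on terms and sends ground terms to ground terms. $\boxempty$

\section{Rigidity}

Boja\'nczyk, Szawiel and Zawadowski \cite{BSZ} reduce the word problem for monoids to rigidity by adding an axiom that exchanges two variables while replacing one word by another. We use their idea and merge the axioms by Proposition \ref{root}. The point is that merging must not create new symmetries.

\begin{theorem}\label{rigid}
It is undecidable whether a given linear-regular equation presents a rigid theory. Equivalently, it is undecidable whether the analytic monad that it presents is polynomial.
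\end{theorem}

{\em Proof.} Fix a finitely presented monoid $N$ with an undecidable word problem, with generating set $\Gamma$. Let $u_0$ and $u_1$ be two words. Let $\Sigma$ consist of $d,h,o$, the elements of $\Gamma$ as unary symbols, and a symbol $Z$ of arity $4$. Let $\cE$ consist of the equations
\begin{align}
Z(a\,s,\ s',\ x,\ y)&=Z(s,\ a\,s',\ x,\ y)&&\mbox{for } a\in\Gamma,\label{z1}\\
Z(s,\ u\,s',\ x,\ y)&=Z(s,\ v\,s',\ x,\ y)&&\mbox{for each relation } u=v\mbox{ of } N,\label{z2}\\
Z(d,\ u_0\,d,\ x,\ y)&=Z(d,\ u_1\,d,\ y,\ x).\label{z3}
\end{align}
Compute $E$ from $\cE$ by Proposition \ref{root}. We show that $E$ presents a rigid theory iff $u_0\ne u_1$ in $N$.

Suppose that $u_0=u_1$ in $N$, and put $t(x,y)=Z(d,u_0d,x,y)$. Equation (\ref{z1}) moves to any place in a word, and (\ref{z2}) applies a relation there. Hence
\[ t(x,y)\rs_\cE Z(d,u_1d,x,y)\rs_\cE t(y,x). \]
For large $\nu$ we get $E\vdash\langle t(x,y)\rangle_\nu=\langle t(y,x)\rangle_\nu$, with the same wrapper on both sides. So the theory is not rigid.

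Suppose now that $u_0\ne u_1$ in $N$. Make the set $M$ of words over $\Gamma$ into a selective algebra as follows. The constant $d$ is the empty word, the letters act by prefixing, $o$ is constant with a non-empty value, and $Z$ is constant. Then $M$ satisfies $\cE$, and hence $E$ by (S1).

For a term $t$ and an assignment $\alpha$ of elements of $M$ to the variables, define a sequence of variables $\ord_\alpha(t)$. For a variable it is that variable. For any other term it is the concatenation of the sequences of the arguments from left to right, with one exception. In a term $Z(t_1,t_2,t_3,t_4)$, let $w_1$ and $w_2$ be the values of $t_1$ and $t_2$. If the reverse of $w_1$ followed by $w_2$ equals $u_1$ in $N$, we take $t_4$ before $t_3$.

Call an equation {\em orderly} if its two sides have the same sequence under every assignment. Equations (\ref{z1}) and (\ref{z2}) are orderly, since they do not change the element of $N$ that is tested. Equation (\ref{z3}) is orderly since $u_0\ne u_1$. Every linear-regular equation in one variable is orderly. The arguments of $h$ are always read from left to right, and ground terms contribute nothing. So $E$ is orderly by (S2).

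The equations that are both true in $M$ and orderly are closed under substitution and under the congruence rules. Therefore every consequence of $E$ is orderly. Let $t$ be linear and suppose that $E\vdash t(x_1,\ldots,x_n)=t(x_{\tau(1)},\ldots,x_{\tau(n)})$, where all the $x_i$ occur in $t$. Take an assignment $\alpha$ that gives all variables the same value. The sequence of the left-hand side lists each variable once, and the sequence of the right-hand side is its image under $\tau$. These sequences are equal, so $\tau$ is the identity. $\boxempty$

\section{Termination}

A rewrite rule $l\to r$ {\em terminates} if there is no infinite sequence of terms in which each term comes from the previous one by replacing a subterm $l\sigma$ by $r\sigma$. We use two known results.

\begin{itemize}
\item The problem whether a given Turing machine halts from every finite configuration is undecidable, and in fact $\Pi^0_2$-complete \cite{He}.
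\item If $l\to r$ does not terminate, then there are substitutions $\sigma_n$ and subterms $t_n$ of $r$, for $n\in\omega$, such that $t_n$ has the same head symbol as $l$ and $t_n\sigma_n$ rewrites to $l\sigma_{n+1}$ by finitely many steps below the root. Here $l$ is not a variable and contains all the variables of $r$. This is the dependency pair criterion \cite{AG}.
\end{itemize}

\begin{theorem}\label{term}
The problem whether a given strongly regular rewrite rule terminates is $\Pi^0_2$-complete. In particular, termination is undecidable for one rule that is both left-linear and right-linear.
\end{theorem}

{\em Proof.} The problem is in $\Pi^0_2$ by K\"onig's lemma. We reduce to it the problem on Turing machines stated above.

{\em The machine.} We use constants $d$, $1$ and $\varepsilon$, the tape letters as unary symbols, and the states as symbols of arity $4$. A finite configuration is a term $q(1,1,L_1,L_2)$, where $L_1$ and $L_2$ are words applied to $\varepsilon$. They list the tape outwards from the head, with the scanned square in $L_2$. The steps of the machine are the root steps of finitely many strongly regular rules $u_j\to v_j$, for $1\le j\le k$, of the form
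\[ q(1,z,L_1,L_2)\to q'(z,1,L'_1,L'_2). \]
Here each $L_i$ is $\varepsilon$ or a letter applied to a variable, and $L'_i$ is a word applied to $\varepsilon$ or to that variable, respectively. We may assume that $k\ge1$ and that different rules have different variables. Note that the first argument of $v_j^\circ$ is $d$, whereas the first argument of every $u_i$ is $1$.

Suppose that some term starts an infinite sequence of root steps by these rules. Replace its first two arguments by $1$. In each of the other two arguments, replace the largest subterm not headed by a tape letter by $\varepsilon$. The same sequence of rules still applies. So the machine then has an infinite run from a finite configuration.

{\em The rule.} We use the notation for rows from Section 3. Let $l$ be the row of $2^k$ cells whose first marker is $1$ and whose cell number $2^j$ has the content $u_j$, for $1\le j\le k$. All the other markers and contents, and the tail, are distinct new variables.

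Let $D(x)$ be the row with tail $d$ whose cells are indexed by the integers from $1-2^k$ to $2^k-2$, as follows. The marker is $1$ at the indices $1-2^j$, for $1\le j\le k$, and $d$ elsewhere. The content is $x$ at the index $0$, it is $u_i^\circ$ at the index $2^i-2^j$, for different $i,j\in\{1,\ldots,k\}$, and it is $d$ elsewhere. Let $D_j(x)$ be the subterm of $D(x)$ that begins at the index $1-2^j$. Its cell number $2^i$ has the content $x$ for $i=j$, and $u_i^\circ$ for the other $i\in\{1,\ldots,k\}$.

List the new variables of $l$ and the terms $u_j$ in the order in which they occur in $l$, and replace each $u_j$ by $D(v_j)$. Let $r$ be a new symbol $\Phi$ applied to this list. The rule $l\to r$ is strongly regular.

{\em An infinite run gives an infinite reduction.} If the machine passes from $c$ to $c'$ by the $j$-th rule, then $D_j(c)$ is an instance of $l$, and the corresponding instance of $r$ contains $D(c')$. So any term containing $D(c)$ rewrites to a term containing $D(c')$.

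{\em An infinite reduction gives an infinite run.} Suppose that $l\to r$ does not terminate, and take $t_n$ and $\sigma_n$ from the dependency pair criterion. For a term $t$, let $\capp(t)$ be obtained by replacing each maximal subterm headed by $h$ or $\Phi$ by $d$. Rewriting does not change $\capp(t)$.

In the reduction from $t_n\sigma_n$ to $l\sigma_{n+1}$, no step takes place at a non-variable position of $l$. Otherwise take a topmost such position at which a step occurs. After that step it carries the symbol $\Phi$ for ever, but $\Phi$ does not occur in $l$. It follows that the first marker of $t_n$ is $1$. Since $t_n$ is a subterm of $r$ headed by $h$, we have $t_n=D_{j_n}(v_{i_n})$ for some $i_n$ and $j_n$. Comparing the contents of the cells number $2^i$, we get
\begin{align}
\capp(v_{i_n}\sigma_n)&=\capp(u_{j_n}\sigma_{n+1}),\label{t1}\\
u_i^\circ&=\capp(u_i\sigma_{n+1})\qquad\mbox{for } i\ne j_n.\label{t2}
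\end{align}
By (\ref{t2}), for $i\ne j_n$ the term $\capp(v_i\sigma_{n+1})$ is $v_i^\circ$, and so its first argument is $d$. By (\ref{t1}) for $n+1$, the first argument of $\capp(v_{i_{n+1}}\sigma_{n+1})$ is $1$. Hence $i_{n+1}=j_n$.

Put $c_n=\capp(u_{j_n}\sigma_{n+1})$. The rule $u_{j_n}\to v_{j_n}$, applied at the root, turns $c_n$ into $\capp(v_{j_n}\sigma_{n+1})$. By (\ref{t1}) for $n+1$, this term is $c_{n+1}$. So there is an infinite sequence of root steps, and the machine has an infinite run from a finite configuration. $\boxempty$

\section{Comments and examples}\label{comments}

\begin{enumerate}
\item The idempotent in Theorem \ref{main} is necessary. The theory of commutative monoids has no linear-regular interpretation in a theory with one linear-regular axiom. Indeed, the unit law would make a variable provably equal to a term that is not a variable, so one side of the axiom would be a variable. The axiom would then have only one variable and would be strongly regular. But strongly regular axioms cannot prove the commutative law.

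\item The theory of commutative semigroups, on the other hand, has no axiom with a variable as a side. It is therefore a subtheory of the theory of $E_\infty$ in the usual sense, and its monad is a submonad of the analytic monad presented by $E_\infty$.

\item Every recursively presented semigroup embeds in the monoid of unary operations of the theory of $E_\infty$. So this monoid contains a copy of every finitely presented group.

\item The constant in Corollary \ref{word} cannot be dropped. If all symbols have arity at least $2$, a linear-regular axiom preserves the number of leaves of a term. The classes of provably equal terms are then finite, and the word problem is decidable. For unary symbols alone, the problems of Corollary \ref{word} and Theorem \ref{term} are the word problem for one-relation monoids and the termination problem for one-rule string rewriting. Our constructions use variables on side branches in an essential way and do not apply to them.

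\item Let $l=r$ be the equation of Corollary \ref{word}. Over any field, the linear span of its operad is the linear operad with the same generators and the single relation $l-r$. So the word problem is also undecidable for a one-relator linear operad.

\item Strongly regular theories are rigid, so Theorem \ref{main} gives a polynomial monad with one defining equation that contains all recursively presented strongly regular theories. We do not know whether every recursively presented rigid theory embeds in a rigid theory with one axiom. The equations that take wrappers apart in the proof of Theorem \ref{finite} need not preserve rigidity.
\end{enumerate}

\begin{thebibliography}{DJK}

\bibitem[AG]{AG} T. Arts, J. Giesl, {\em Termination of term rewriting using dependency pairs}, Theoret. Comput. Sci. 236 (2000), 133--178.

\bibitem[BH]{BH} J. A. Bergstra, J. Heering, {\em Which data types have $\omega$-complete initial algebra specifications?}, Theoret. Comput. Sci. 124 (1994), 149--168.

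\bibitem[BSZ]{BSZ} M. Boja\'nczyk, S. Szawiel, M. Zawadowski, {\em Rigidity is undecidable}, Math. Structures Comput. Sci. 24 (2014).

\bibitem[CJ]{CJ} A. Carboni, P. T. Johnstone, {\em Connected limits, familial representability and Artin glueing}, Math. Structures Comput. Sci. 5 (1995), 441--459; corrigenda, 14 (2004), 185--187.

\bibitem[Da]{Da} M. Dauchet, {\em Simulation of Turing machines by a regular rewrite rule}, Theoret. Comput. Sci. 103 (1992), 409--420.

\bibitem[De]{De} N. Dershowitz, {\em Open. Closed. Open.}, in: Term Rewriting and Applications, Lecture Notes in Comput. Sci. 3467 (2005), 376--393.

\bibitem[DJK]{DJK} N. Dershowitz, J.-P. Jouannaud, J. W. Klop, {\em Open problems in rewriting}, in: Rewriting Techniques and Applications, Lecture Notes in Comput. Sci. 488 (1991), 445--456.

\bibitem[He]{He} G. T. Herman, {\em Strong computability and variants of the uniform halting problem}, Z. Math. Logik Grundlagen Math. 17 (1971), 115--131.

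\bibitem[Hi]{Hi} G. Higman, {\em Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A 262 (1961), 455--475.

\bibitem[Kl]{Kl} S. C. Kleene, {\em Finite axiomatizability of theories in the predicate calculus using additional predicate symbols}, Mem. Amer. Math. Soc. 10 (1952), 27--68.

\bibitem[Mag]{Mag} W. Magnus, {\em Das Identit\"atsproblem f\"ur Gruppen mit einer definierenden Relation}, Math. Ann. 106 (1932), 295--307.

\bibitem[Mat]{Mat} Yu. V. Matiyasevich, {\em Simple examples of undecidable associative calculi}, Soviet Math. Dokl. 8 (1967), 555--557.

\bibitem[MS]{MS} Yu. Matiyasevich, G. S\'enizergues, {\em Decision problems for semi-Thue systems with a few rules}, Theoret. Comput. Sci. 330 (2005), 145--169.

\bibitem[Mu]{Mu} V. L. Murskii, {\em Isomorphic embeddability of semigroups with an enumerable set of defining relations into finitely presented semigroups}, Mat. Zametki 1 (1967), 217--224.

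\bibitem[NB]{NB} C.-F. Nyberg-Brodda, {\em The word problem for one-relation monoids: a survey}, Semigroup Forum 103 (2021), 297--355.

\bibitem[Po]{Po} E. L. Post, {\em Recursive unsolvability of a problem of Thue}, J. Symbolic Logic 12 (1947), 1--11.

\bibitem[SZ]{SZ} S. Szawiel, M. Zawadowski, {\em Theories of analytic monads}, Math. Structures Comput. Sci. 24 (2014).

\bibitem[Ta]{Ta} A. Tarski, {\em Equational logic and equational theories of algebras}, in: Contributions to Mathematical Logic, North-Holland (1968), 275--288.

\end{thebibliography}

\end{document}
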